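# Vertex formulas for Speyer's polynomial of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer determined $g_G'(-1)$, where $g_G$ is Speyer's polynomial of a graph $G$. We determine $g_G''(-1)$ for every graph, and $g_G'''(-1)$ for every 4-connected graph, in terms of the numbers of components of induced subgraphs. The main tool is a differential equation for $g$, valid for all matroids. We settle all six conjectures in the introduction of Panzer's paper and two of his further conjectures. The 3-sum conjecture has exactly one exception.

## 1. Introduction

Let $g_M(t)$ be Speyer's polynomial [2, 3] of a matroid $M$ with $c(M)$ connected components. It vanishes if $M$ has a loop or coloop. For any other nonempty $M$,
$$g_M(0)=0,\qquad g_M'(0)=\beta(M),\qquad g_M(-1)=(-1)^{c(M)},$$
where $\beta$ is Crapo's invariant. The polynomial is multiplicative under direct sums. It is invariant under duality and under parallel extension of non-coloops. Write
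$$g_M(t)=t\sum_i N_i(M)(1+t)^i .$$

**Previous results.** General formulas for $g_M$ use tautological classes [6] or chains of cyclic flats [4, 1]. Further work treats paving and split matroids [5], the top coefficient [7], and positivity [8, 9].

For graphs, the best structural result I know is Panzer's theorem [1, Theorem 1.8]: a graph without loops or bridges that has $c$ blocks satisfies
$$g_G'(-1)=(-1)^{c-1}c .$$
Thus $N_0=1$ and $N_1=0$ for 2-connected graphs. On the basis of extensive computations, Panzer conjectured several properties of $N_2$, $N_3$ and $g_G''(0)$. To my knowledge these have remained open.

**New results.** Graphs may have parallel edges. Let $k(G)$ be the number of connected components of $G=(V,E)$, with $k=0$ for the empty graph. For graph invariants $f,f'$ and $T\subseteq V$, put
$$f_T=\sum_{X\subseteq T}(-1)^{|X|}f(G-X),\qquad
(f\star f')(G)=\sum_{\substack{U,U'\subseteq V\\U\cap U'=\emptyset}}(-1)^{|V\setminus(U\cup U')|}f(G[U])\,f'(G[U']).$$
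We abbreviate $f_{\{v\}}$ and $f_{\{u,v\}}$ to $f_v$ and $f_{uv}$.

**Theorem A.** For every graph $G$ without loops or bridges, with $c$ blocks,
$$(-1)^c g_G''(-1)=c^2+\sum_{|T|=2}k_T+\sum_{|T|\ge3}(-1)^{|T|}k_T^2 .$$
If $G$ is 3-connected, then $N_2=\frac12\,k\star k$. If $G$ is 4-connected, then
$$N_3=\tfrac13\,k\star k\star k+\tfrac12\,k\star L,\qquad\text{where}\quad L=\sum_{v}k_v(k_v+1)-2k(k-1).$$

By duality these formulas also cover cographic matroids.

**Theorem B** (Conjectures 1.13, 4.10, 1.15 and 1.18 of [1]).

1. Every 3-connected planar graph has $N_2=1$.
2. Every 4-connected planar graph has $N_3=0$.
3. Glue 3-connected graphs $G_1,G_2$ along a triangle with vertex set $S$, and delete any subset of its edges to obtain $G$. Put $p_i=k(G_i-S)$. Then
$$N_2(G)=N_2(G_1)+N_2(G_2)-p_1p_2,$$
unless $G$ is $K_{2,3}$ up to parallel edges.
4. Two 3-connected graphs related by a twist along an inclusion-minimal 4-vertex cut have the same $N_2$.

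Graphs in Theorem B are loopless. A *twist* along $S$ splits the edges into two parts that meet only in $S$, and reattaches one part by a double transposition of $S$. The exception in (3) is necessary: the 3-sum of two copies of $K_4$ is $K_{2,3}$, which has $N_2=0$.

Let $t_{ij}(G)$ be the coefficients of the Tutte polynomial.

**Theorem C** (Conjectures 1.20, 1.21 and 1.22 of [1]).

1. Let $G$ be 2-connected, and let $V=V_1\sqcup V_2$ with both parts connected and exactly three edges between them. Then $g_G\equiv g_{G/V_1}\,g_{G/V_2}/t \pmod{t^3}$.
2. Suppose $V=V_1\sqcup V_2$ with both parts connected and exactly four edges between them. Permuting the $V_2$-ends of these edges by a double transposition does not change $g_G$ modulo $t^3$.
3. A connected cubic graph on $n$ vertices satisfies $g_G''(0)=2n\,t_{01}-4t_{02}$.

Here $G/W$ is obtained by deleting the edges inside $W$ and identifying $W$ to one vertex, denoted $*$.

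## 2. A differential equation on the lattice of flats

Let $M$ be a loopless matroid on $E$ with rank function $r$. Let $M^{(m)}$ be obtained by replacing each element by $m$ parallel copies. Put $s=1+t$ and
$$h_M(s)=(-1)^{c(M)}g_{M^{(m)}}(s-1)=\sum_jh_j(M)s^j\qquad(m\ge2).$$
This is independent of $m$ and multiplicative, and $h_0=1$. If $M$ has no coloops, it equals $(-1)^{c(M)}g_M$. If $M$ is also connected, then $N_i=h_0+\dots+h_i$.

We work in the incidence algebra of the lattice of flats, with zeta function $\zeta$ and Möbius function $\mu$. Define an element $H$ and a derivation $\rho$ by
$$H(F,F')=h_{(M|F')/F}(s),\qquad (\rho X)(F,F')=\bigl(r(F')-r(F)\bigr)X(F,F').$$
In this section a prime on an element of the algebra denotes $\partial_s$. Set
$$A=sH'H^{-1}=\sum_jA_js^j,\qquad B=(\rho H)H^{-1}=\sum_jB_js^j .$$

**Theorem 2.1.** For every loopless matroid,
$$(1-s)A'=-\rho B+[B,A],\qquad sB'=\rho A-[B,A]. \tag{1}$$
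Consequently
$$(j+1)A_{j+1}=(\rho+j)(A_j-B_j). \tag{2}$$

Together with $H|_{s=0}=\zeta$, equation (2) determines $H$ recursively.

Our input is Ferroni's formula [4], in the form of [1, Theorem 3.5, Proposition 3.6 and §3.3]. For nonempty $M$ without loops or coloops,
$$h_M(s)=(1-s)\sum_{\emptyset=F_0<\dots<F_j=E}\ \prod_{i=1}^j\bigl(-\mu_{\mathcal Z}(F_{i-1},F_i)\bigr)\;D(\mathsf N^{r_1}\mathsf E^{\ell_1}\cdots\mathsf N^{r_j}\mathsf E^{\ell_j}). \tag{3}$$
The chains lie in the lattice $\mathcal Z$ of cyclic flats, and $r_i,\ell_i$ are the rank and nullity of $(M|F_i)/F_{i-1}$.

For a word $\omega$, the coefficient of $s^i$ in $D(\omega)$ counts choices of $i$ letters $\mathsf N$ and $i$ letters $\mathsf E$, avoiding the first and last letters, such that the $a$-th chosen $\mathsf N$ precedes the $a$-th chosen $\mathsf E$ for every $a$. (The lattice point $(x,y)$ of [1] corresponds to the $x$-th $\mathsf E$ and the $(y+1)$-st $\mathsf N$.)

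We first turn (3) into a Birkhoff factorization, of the kind used by Connes and Kreimer [10]. Put
$$q=\frac{w-s}{w(1-w)}\in\mathbb Q[s]((w)),\qquad \zeta_q(F,F')=q^{\,r(F')-r(F)} .$$

**Lemma 2.2.** There are elements $Y,Z$ with unit diagonal such that $Y=Z\zeta_q$ and $Y|_{w=0}=H$. The entries of $Y$ lie in $\mathbb Q[s][[w]]$, and the off-diagonal entries of $Z$ lie in $w^{-1}\mathbb Q[s,w^{-1}]$.

*Proof.* Work in $\mathbb Q((w))[[s]]$, and let $[\,\cdot\,]_+$ discard negative powers of $w$. Put
$$\alpha=\frac{1-s}{1-w},\qquad \gamma=\frac{1-s}{1-s/w},\qquad e_i=\alpha\Bigl(\frac{w-s}{1-w}\Bigr)^i\quad(i\ge0).$$
Direct calculation gives
$$\alpha e_i=e_i+e_{i+1},\qquad \gamma e_i=e_i+se_{i-1}\ \ (i\ge1),\qquad [\gamma e_0]_+=e_0 .$$
The constant term in $w$ of $\gamma e_i$ is $1-s$ for $i=0$, and is $0$ otherwise.

Start from $1$ and read a word of (3) from left to right. Multiply by $\alpha$ for each $\mathsf N$ and by $\gamma$ for each $\mathsf E$, applying $[\,\cdot\,]_+$ at every step. The first letter produces $e_0$. After that, the index of $e_i$ records the number of chosen $\mathsf N$'s minus the number of chosen $\mathsf E$'s. So the final constant term is $(1-s)D(\omega)$.

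Since $\alpha$ has no negative powers of $w$ and $\gamma$ has no positive powers, the final series is
$$\bigl[\cdots[[\phi_1]_+\phi_2]_+\cdots\phi_j\bigr]_+,\qquad \phi_i=\alpha^{r_i}\gamma^{\ell_i}.$$

Apply this to $M^{(m)}$ with $m\ge2$. All its flats are cyclic, they correspond to the flats of $M$, and $\ell_i=m|F_i\setminus F_{i-1}|-r_i$. Because $\gamma\equiv1\pmod s$, each coefficient in $s$ of the resulting expression is a polynomial in $m$. That polynomial is constant for $m\ge2$, so we may put $m=0$. Then $\phi_i=(\alpha/\gamma)^{r_i}=q^{r_i}$.

The same applies to every minor $(M|F')/F$. Hence $H=Y|_{w=0}$, where $Y(F,F)=1$ and
$$Y(F,F')=\sum_{F=F_0<\dots<F_j=F'}\ \prod_i\bigl(-\mu(F_{i-1},F_i)\bigr)\,\bigl[\cdots[q^{r_1}]_+\cdots q^{r_j}\bigr]_+ .$$
The entries of $\zeta_q^{-1}$ are $\mu(F,F')q^{r(F')-r(F)}$. Grouping chains by their penultimate flat therefore gives $[Y\zeta_q^{-1}]_+=1$. Take $Z=Y\zeta_q^{-1}$. ∎

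*Proof of Theorem 2.1.* We follow the classical derivation of Schlesinger's isomonodromy equations. The derivations
$$\nabla_w=\partial_w-\Bigl(\frac1{w-s}-\frac1w-\frac1{w-1}\Bigr)\rho,\qquad \nabla_s=\partial_s+\frac{\rho}{w-s}$$
annihilate $\zeta_q$. So, over $\mathbb Q(s)((w))$,
$$\mathcal U:=(\nabla_wY)Y^{-1}=(\nabla_wZ)Z^{-1},\qquad \mathcal V:=(\nabla_sY)Y^{-1}=(\nabla_sZ)Z^{-1}.$$
The expressions in $Z$ show that both are rational in $w$. The expressions in $Y$ control them at $w=0$. Put $C(w)=(\rho Z)Z^{-1}$, a polynomial in $1/w$ without constant term.

The poles of $\mathcal U$ lie among $0,s,1$, with residues $B,-C(s),C(1)$. Also $\mathcal U=O(w^{-2})$ at infinity. Hence $C(s)-C(1)=B$.

The function $\mathcal V$ is regular at $0$ and vanishes at infinity, so $\mathcal V=C(s)/(w-s)$. The expression in $Y$ gives $\mathcal V(0)=(A-B)/s$. Thus $C(s)=B-A$ and $C(1)=-A$.

Put $Z_1=Z|_{w=1}$. Evaluating $C$ and $\mathcal V$ at $w=1$ gives
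$$\rho Z_1=-AZ_1,\qquad (1-s)Z_1'=BZ_1 .$$
Since $\rho$ commutes with $\partial_s$, these imply $\rho B-BA=-(1-s)A'-AB$. This is the first equation of (1). The second follows in the same way from $sH'=AH$ and $\rho H=BH$. Adding the two equations and taking the coefficient of $s^j$ gives (2). ∎

## 3. Proof of Theorem A

In Sections 3–5 graphs are loopless, but may have bridges.

### 3.1. Passing from flats to vertex sets

For a graph invariant $f$, let $\hat f(W)=\sum_{U\subseteq W}(-1)^{|W\setminus U|}f(G[U])$. Then $f_T=\sum_{W\supseteq T}\hat f(W)$. Define
$$\Theta f=\sum_vf_v=\sum_W|W|\hat f(W).$$
Inclusion–exclusion gives
$$f\star f'=\sum_W\hat f(W)f'(G-W)=\sum_{W\cap W'=\emptyset}\hat f(W)\hat f'(W')=\sum_T(-1)^{|T|}f_Tf'_T . \tag{4}$$
So $\star$ is commutative and associative, and $\Theta$ is a derivation of $\star$. Juxtaposition and powers of invariants always denote pointwise products.

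Call an invariant $\xi$ *additive* if it is additive under disjoint union. Then $\hat\xi$ is supported on nonempty connected vertex sets, and we define
$$(\xi\triangleright f)(G)=\sum_W\hat\xi(W)f(G/W).$$

The entries $A(F,F')$ and $B(F,F')$ depend only on the minor $(M|F')/F$. They vanish when that minor is empty or disconnected. Indeed, on a direct sum we have $H=H^{(1)}\otimes H^{(2)}$, so $A=A^{(1)}\otimes1+1\otimes A^{(2)}$, and likewise for $B$.

The nonempty flats of a graph that are connected as matroids are the edge sets of the biconnected subgraphs $G[W]$ with $|W|\ge2$. Let $X$ be $A_j$ or $B_j$, and put $\xi(G)=(X\zeta)(\emptyset,E)$. Then $\hat\xi(W)$ is the value of $X$ on $G[W]$ for such $W$, and is zero otherwise. It follows that
$$(XH)(\emptyset,E)=\xi\triangleright h,\qquad ((\rho X)\zeta)(\emptyset,E)=(\Theta-1)\xi .$$

Let $a_j,b_j$ be the additive invariants obtained in this way from $A_j,B_j$. Then $a_0=0$, and $b_0=n-k$ is the rank, where $n=|V|$. Note that $n\triangleright f=nf$. Equation (2) and the identities $sH'=AH$ and $\rho H=BH$ become
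$$\begin{aligned}
(j+1)a_{j+1}&=(\Theta+j-1)(a_j-b_j) &&(j\ge0),\\
jh_j&=a_j+\sum_{0<i<j}a_i\triangleright h_{j-i} &&(j\ge1),\\
b_j&=k\triangleright h_j-kh_j-\sum_{0<i<j}b_i\triangleright h_{j-i} &&(j\ge1).
\end{aligned}\tag{5}$$

### 3.2. Orders one and two

By Harary's formula [11], the number of blocks, not counting isolated vertices, is $c=k-\Theta k$. So (5) gives
$$h_1=a_1=(\Theta-1)(k-n)=-c .$$
This recovers Panzer's theorem. For the next order put
$$P=k\star k,\quad \Gamma=\sum_vk_v^2,\quad d=\sum_{|T|=2}k_T,\quad \Gamma_2=\sum_{|T|=2}k_T^2,\quad \Lambda=\sum_vk_vc_v .$$

For nonempty connected $W$, Harary's formula gives $c(G/W)=k(G-W)-\sum_{v\notin W}k_v(G)$. Hence, for additive $\xi$,
$$\xi\triangleright c=\xi\star k-\sum_vk_v\,\xi(G-v)=\xi\star k-\xi\,\Theta k+\sum_vk_v\xi_v . \tag{6}$$
Now (5) and (6) yield
$$b_1=k^2-\Gamma-P,\qquad 2a_2=\Theta(P+\Gamma-k^2-c),\qquad 2h_2=a_2+c\star k-c\,\Theta k+\Lambda .$$

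Since $\Theta$ is a derivation, $c\star k=P-\frac12\Theta P$. From $k_u(G-v)=k_u-k_{uv}$ we get $c_v=-\sum_{u\ne v}k_{uv}$, and
$$\Theta c=-2d,\qquad \Theta(k^2)=2k\,\Theta k-\Gamma,\qquad \Theta\Gamma=\Gamma-2\Lambda-2\Gamma_2 .$$
On substitution, $\Theta P$ and $\Lambda$ cancel. Using $\Theta k=k-c$, we obtain, for every loopless graph,
$$2h_2=P-k^2+\Gamma-\Gamma_2+d+c^2 . \tag{7}$$
By the last expression in (4), this is the first formula of Theorem A.

If $G$ is 2-connected, then $k=c=1$, $k_v=0$ and $k_{uv}=k(G-u-v)-1$. Thus
$$N_2(G)=\tfrac12P(G)-\sum_{\{u,v\}}\binom{k(G-u-v)-1}{2}. \tag{8}$$
In particular $N_2=P/2$ for 3-connected graphs.

### 3.3. Order three

We have $L=\Gamma+\Theta k+2k-2k^2$. Put $Q=P+L$.

**Lemma 3.1.** If $\xi$ is additive, then on 3-connected graphs
$$\xi\triangleright h_1=-\xi\star k,\qquad \xi\triangleright h_2=k\star(k\xi)-\tfrac12\,\xi\star Q .$$

*Proof.* The first identity follows from (6).

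Let $W$ be nonempty and connected. In $G/W$ we have $k_v=k_{uv}=0$ for $u,v\ne *$, and
$$c=k(G-W),\qquad k_*=1-k(G-W),\qquad k_{*v}=-k_v(G-W).$$
So (7) gives $2h_2(G/W)=P(G/W)-L(G-W)$.

Of two disjoint vertex sets in $G/W$, at least one avoids $*$. Inclusion–exclusion in (4) therefore gives
$$P(G/W)=2\sum_{W'\subseteq V\setminus W}\hat k(W')\,k(G-W')-P(G-W).$$
Multiply by $\hat\xi(W)$ and sum over $W$. ∎

For all graphs, the formulas of §3.2 can be written
$$a_1=\Theta k-k,\qquad b_1=-Q+\Theta k+2k-k^2,\qquad 2a_2=\Theta(Q+k^2-3k).$$
On 3-connected graphs $h_2=P/2$, so (5) and Lemma 3.1 give
$$a_2=P+a_1\star k=\tfrac12\Theta P,$$
$$b_2=k\triangleright h_2-\tfrac12P+b_1\star k=\tfrac12\Theta P+\tfrac32P-\tfrac32\,k\star Q .$$

Let $G$ be 4-connected. These last two identities hold for $G$ and for every $G-v$. Hence $a_3=\frac12(\Theta+1)(k\star Q-P)$ on $G$, and
$$\begin{aligned}
3h_3={}&\tfrac12(\Theta+1)(k\star Q-P)-\tfrac12\,k\star\Theta(Q+k^2-3k)\\
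&+k\star(k\,\Theta k-k^2)-\tfrac12(\Theta k-k)\star Q .
\end{aligned}$$
By the derivation rule, the terms containing $Q$ sum to $k\star Q$. Using $\Theta P=2k\star\Theta k$ and the formula for $\Theta(k^2)$, the others sum to
$$k\star\bigl(\tfrac12\Gamma+\tfrac12\Theta k-k^2-\tfrac12k\bigr)=\tfrac12\,k\star L-\tfrac32P .$$
Therefore $N_3=h_2+h_3=\frac13k\star P+\frac12k\star L$. This proves Theorem A. ∎

As a check, the formula gives $N_3(K_n)=\frac13(1-(-2)^n)+(-1)^n(n+1)$. For $n=5,6,7$ this is $5,-14,35$, as computed in [1].

**Corollary 3.2** (Conjecture 4.3 of [1]). For $n\ge5$, the circulant graph $C^{2n}_{1,n-1}$ has $N_2=2^{n-1}-n$.

*Proof.* This 3-connected graph is an $n$-cycle with each vertex replaced by two nonadjacent twins. Let $x_i,x_i'\in\{0,1\}$ indicate whether the twins at position $i$ lie in $X$, and put $z_i=x_ix_i'$. Then
$$k(G-X)=\prod_i(1-z_i)+\sum_iz_{i+1}(1-z_i)+\sum_iz_{i-1}z_{i+1}(1-x_i)(1-x_i').$$
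The coefficients of this multilinear polynomial are the numbers $(-1)^{|T|}k_T$.

Of the $2^n$ monomials of the first product, $3n$ cancel, $n$ acquire coefficient $2$, and the rest keep coefficient $\pm1$. There are also $2n$ monomials of degree five with coefficient $-1$. By (4), $P=(2^n-4n)+4n-2n$. ∎

**Remark 3.3.** The same notation removes the connectivity hypothesis from [1, Theorem 1.2]. For every loopless graph and every $j\ge1$,
$$(-1)^{j+1}\sum_{I\subseteq E}(-1)^{|I|-r(I)}\beta(I)\binom{r(I)}j=\sum_{|T|\le j}(-1)^{|T|}k_T .$$
Indeed, Möbius inversion of the definition of $\beta$ gives $\sum_{I\subseteq E(G[U])}(-1)^{|I|-r(I)}\beta(I)=|U|-k(G[U])$. Grouping the sets $I$ by their vertex sets turns the left side into $(-1)^j\sum_W\hat k(W)\binom{|W|-1}{j}$. Now use $(-1)^j\binom{|W|-1}j=\sum_{i\le j}(-1)^i\binom{|W|}i$.

## 4. Planar graphs

We may assume that $G$ is simple. Let it be connected and embedded in the sphere. A *cell* $\tau$ is a vertex, an open edge or a face, and has sign $\epsilon_\tau=(-1)^{\dim\tau}$. In set operations, $\tau$ stands for the set of vertices in its closure, which is a nonempty connected set. Euler's formula says $\sum_\tau\epsilon_\tau=2$.

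For nonempty $X\subseteq V$, let $\operatorname{St}(X)$ be the union of the cells having a vertex in $X$. Let $j(X)$ be the number of components of this open set. The faces of $G-X$ are these components together with the faces of $G$ that avoid $X$. Euler's formula for $G-X$ gives
$$k(G-X)=\sum_{\tau\cap X=\emptyset}\epsilon_\tau+j(X)-1 . \tag{9}$$
If $X$ is connected, then $j(X)=1$. So for additive $\xi$,
$$(k\star\xi)(G)=\sum_W\hat\xi(W)\sum_{\tau\cap W=\emptyset}\epsilon_\tau=\sum_\tau\epsilon_\tau\,\xi(G-\tau). \tag{10}$$

**Lemma 4.1.** If $G$ is a 3-connected plane graph and the vertex set $X$ lies on one face, then $k(G-X)=1$.

*Proof.* By Tutte [12], the face boundary is an induced non-separating cycle. Every vertex has degree at least three, so each vertex of this cycle has a neighbour off the cycle. ∎

*Proof of Theorem B(1).* By (10) and Lemma 4.1, $2N_2=k\star k=\sum_\tau\epsilon_\tau=2$. ∎

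*Proof of Theorem B(2).* Let $G$ be 4-connected. Applying Lemma 4.1 to the graphs $G-v$ gives two facts.

* (i) If $v\notin\tau$, then $k(G-\tau-v)=1$.
* (ii) If cells $\tau,\sigma$ share a vertex $v$, then $k(G-(\tau\cup\sigma))=1$. This holds because $(\tau\cup\sigma)\setminus\{v\}$ lies on one face of $G-v$.

The invariant $P-k^2=\sum_{T\ne\emptyset}(-1)^{|T|}k_T^2$ is additive, since $\hat k$ is supported on connected sets. Hence
$$f=\tfrac13(P-k^2)+\tfrac12(\Gamma+\Theta k)+k$$
is additive. Theorem A says $N_3=k\star f-\frac23\,k\star k^2$. By (i), $f(G-\tau)=\frac13(P(G-\tau)+2)$. So (10) gives
$$3N_3=\sum_\tau\epsilon_\tau P(G-\tau)+4-2\,k\star k^2 . \tag{11}$$

Let $\bar\tau$ be the union of the vertex sets of all cells that share a vertex with $\tau$. This set is connected, so by (9)
$$\Phi:=\sum_\tau\epsilon_\tau k(G-\bar\tau)=\sum_{\tau,\sigma:\ \sigma\cap\bar\tau=\emptyset}\epsilon_\tau\epsilon_\sigma .$$
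Insert (9) twice in $k\star k^2=\sum_W\hat k(W)k(G-W)^2$. This gives
$$k\star k^2=\sum_{\tau,\sigma}\epsilon_\tau\epsilon_\sigma\,k\bigl(G-(\tau\cup\sigma)\bigr). \tag{12}$$
Here $j(\tau\cup\sigma)$ equals $2$ if $\sigma\cap\bar\tau=\emptyset$, and equals $1$ otherwise. For every cell $\upsilon$ we have $\sum_{\tau\cap\upsilon=\emptyset}\epsilon_\tau=k(G-\upsilon)=1$. Applying (9) to (12) therefore gives
$$k\star k^2=\sum_\upsilon\epsilon_\upsilon\Bigl(\sum_{\tau\cap\upsilon=\emptyset}\epsilon_\tau\Bigr)^2+\Phi=2+\Phi .$$

By (ii), the intersecting pairs contribute $\sum_\tau\epsilon_\tau(2-1)=2$ to (12). The disjoint pairs thus contribute $\Phi$.

The cells of the connected plane graph $G-\tau$ are the cells of $G$ disjoint from $\tau$, together with one new face whose vertex set is $\bar\tau\setminus\tau$. Applying (10) to $G-\tau$ gives
$$\sum_\tau\epsilon_\tau P(G-\tau)=\sum_{\tau\cap\sigma=\emptyset}\epsilon_\tau\epsilon_\sigma\,k\bigl(G-(\tau\cup\sigma)\bigr)+\Phi=2\Phi .$$
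Now (11) reads $3N_3=2\Phi+4-2(2+\Phi)=0$. ∎

## 5. Vertex cuts

Let $S\subseteq V$, and let $C_1,\dots,C_p$ be the components of $G-S$. The *pieces* of $G$ at $S$ are the following subgraphs.

* For each $i$, the subgraph $J_i$ on $C_i\cup S$ formed by the edges with an end in $C_i$.
* For each edge inside $S$, the subgraph on $S$ formed by that edge.

**Lemma 5.1.** Let $|S|\in\{3,4\}$, and let every $C_i$ be adjacent to every vertex of $S$. Suppose that $p\ge2$ or that $S$ is a clique. Then
$$P(G)=1+(-1)^{|S|}\bigl(1+p(p-1)\bigr)+\sum_i\nu(J_i)+2\sum_\pi\prod_J\lambda(J,\pi).$$
Here $J$ runs over all pieces, and $\pi$ runs over the partitions of $S$ into two pairs (there are none if $|S|=3$). The number $\nu(J_i)$ depends only on the isomorphism type of $(J_i,S)$, with $S$ unlabelled. The number $\lambda(J,\pi)$ depends only on the isomorphism type of $(J,\pi)$.

*Proof.* For a function $\phi$ of two disjoint vertex sets, put
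$$\langle\phi\rangle=\sum_{U\cap U'=\emptyset}(-1)^{|V\setminus(U\cup U')|}\phi(U,U').$$
Each vertex lies in $U$, in $U'$ or in neither, with weights $1,1,-1$. If $\phi$ does not distinguish the last two states of a vertex, they cancel, and we may assume that the vertex lies in $U$. The same holds with $U$ and $U'$ exchanged. In particular, vertices on which $\phi$ does not depend may be ignored.

Write
$$k(G[U])=\iota+\eta+\sum_im_i .$$
Here $m_i$ counts the components of $G[U]$ contained in $C_i$, and $\iota$ is the indicator of $U\cap S\ne\emptyset$. So $\iota+\eta$ counts the components that meet $S$. Primes denote the same functions of $U'$. We expand $P=\langle k(G[U])\,k(G[U'])\rangle$ term by term.

* We have $\langle\iota\iota'\rangle=1+(-1)^{|S|}$.
* For $i\ne j$, in $\langle m_im_j'\rangle$ we may assume $C_i\subseteq U$ and $C_j\subseteq U'$. Then $m_im_j'$ is the indicator that $S$ avoids $U\cup U'$. So $\langle m_im_j'\rangle=(-1)^{|S|}$.
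* The quantity $\nu(J_i):=\langle m_im_i'\rangle+2\langle m_i\iota'\rangle$ involves only $(J_i,S)$.
* We have $\langle\eta\iota'\rangle=\langle\eta m_j'\rangle=0$. If $S$ is a clique, then $\eta=0$ identically. Otherwise we may assume $C_i\subseteq U$ for some $i\neq j$, which again forces $\eta=0$.
* The product $\eta\eta'$ vanishes unless $U\cap S$ and $U'\cap S$ form a partition $\pi$ of $S$ into two pairs. In that case $\eta\eta'=\prod_J\eta_J\eta_J'$, where $\eta_J$ indicates that $J[U]$ contains no path joining the two vertices of $U\cap S$. Let $\lambda(J,\pi)$ be the weighted sum of $\eta_J\eta_J'$ over the states of the vertices of $J-S$. It is symmetric in the two pairs, so $\langle\eta\eta'\rangle=2\sum_\pi\prod_J\lambda(J,\pi)$.

Adding these terms proves the lemma. ∎

*Proof of Theorem B(4).* Since $S$ is a minimal cut, $p\ge2$ and each $C_i$ is adjacent to all of $S$. A twist reattaches some of the pieces by a double transposition. A double transposition fixes each of the three partitions $\pi$. So every term in Lemma 5.1 is unchanged. Both graphs have $N_2=P/2$. ∎

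*Proof of Theorem B(3).* By 3-connectivity, every component of $G_i-S$ is adjacent to all of $S$. So Lemma 5.1 applies to $G_1$, $G_2$ and $G$. For $|S|=3$ it reads $P=\sum_i\nu(J_i)-p(p-1)$. Hence
$$P(G)=P(G_1)+P(G_2)-2p_1p_2 .$$
It remains to show that $N_2(G)=P(G)/2$.

If $|X|\le2$, every component of $G-X$ meets $S$, because each $G_i-X$ is connected. If $|X|\le1$, some $C_i$ avoids $X$ and connects $S\setminus X$. So $G$ is 2-connected, and (8) applies.

The correction term in (8) vanishes unless some $G-a-b$ has at least three components. Suppose it does. Then $a,b\notin S$, and the three vertices of $S$ lie in different components. Every $C_i$ must therefore contain $a$ or $b$. So $p=2$, say with $a\in C_1$ and $b\in C_2$.

A component of $C_1-a$ would be adjacent only to $a$ and to at most one vertex of $S$. This contradicts the 3-connectivity of its summand. Thus $C_1=\{a\}$, and likewise $C_2=\{b\}$. So $G$ is $K_{2,3}$ up to parallel edges. ∎

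## 6. Edge cuts and cubic graphs

We now expand Theorem 2.1 at $t=0$. For a flat $F$ put $\beta_F=\beta(M|F)\beta(M/F)$, with $\beta=0$ for the empty matroid.

**Proposition 6.1.** A connected matroid of rank $r$ with at least two elements satisfies
$$g_M''(0)=(r^2-1)\beta(M)+\sum_F\bigl(2r(F)-r-1\bigr)\beta_F .$$

*Proof.* View $\beta$ as an element of the incidence algebra, and write $H=1-t\beta+t^2R+O(t^3)$. Then
$$A=-\beta+t(2R-\beta-\beta^2)+O(t^2),\qquad B=-t\rho\beta+O(t^2).$$
The coefficient of $t$ in the first equation of (1) gives
$$-2R=(\rho^2-1)\beta-\beta^2+[\rho\beta,\beta].$$
Evaluate at $(\emptyset,E)$, where $H=-g_M$. ∎

Let $G$ be a connected graph with $n$ vertices and at least two edges, whose cycle matroid is connected. Let $M$ be the dual of that matroid, of rank $r=|E|-n+1$. The characteristic polynomial $\chi_M$ is the flow polynomial $\mathsf F_G$, and
$$\mathsf F_G(1+u)=(-1)^r\bigl(-\beta u+t_{02}u^2+O(u^3)\bigr),\qquad \beta=\beta(G)=t_{01}.$$

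Let $\mathbb X,\mathbb Y$ be $\mathbb F_2$-vector spaces of sizes $x,y$. For $I\subseteq E$, let $\Xi_I(x,y)$ count the nowhere-zero $(\mathbb X\oplus\mathbb Y)$-flows whose values on $I$ lie in $\mathbb X$. Sort these flows by the zero set $F$ of their $\mathbb Y$-component, which is a flat of $M$. As in Kung's identity [13], this gives
$$\Xi_I=\sum_{F\supseteq I}x^{\,r-r(F)}\chi_{M|F}(x)\,\chi_{M/F}(y). \tag{13}$$

Let $\{\!\{\cdot\}\!\}$ denote $(-1)^r$ times the coefficient of $(x-1)(y-1)$ in the expansion at $(1,1)$. A nonempty flat $F\supseteq I$ contributes $\beta_F$ to $\{\!\{\Xi_I\}\!\}$. The empty flat, which occurs only for $I=\emptyset$, contributes $-r\beta$.

We have $\Xi_\emptyset=\mathsf F_G(xy)$. All nonzero values on a given edge $e$ occur equally often, so $\Xi_{\{e\}}=\frac{x-1}{xy-1}\mathsf F_G(xy)$. Therefore
$$\sum_F\beta_F=2t_{02}+(r-1)\beta,\qquad \sum_{F\ni e}\beta_F=t_{02}. \tag{14}$$

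Let $E_v$ be the set of edges at $v$, and choose $e\in E_v$. Put
$$\Delta_v=\Xi_{\{e\}}-\Xi_{E_v},\qquad \delta_v=\{\!\{\Delta_v\}\!\}=t_{02}-\sum_{F\supseteq E_v}\beta_F .$$
The polynomial $\Delta_v$ counts nowhere-zero flows subject to a condition that involves only the edges at $v$. By (13), it is divisible by $(x-1)(y-1)$.

**Lemma 6.2.** $\ \frac12g_G''(0)=\sum_v\delta_v-2t_{02}$.

*Proof.* Proposition 6.1 and (14) give
$$\tfrac12g_G''(0)=\sum_Fr(F)\beta_F-(r+1)t_{02}.$$
If $\beta_F\ne0$, then the edges of $E\setminus F$ form a nonempty connected subgraph. The dual rank formula then gives $r(F)=|F|-\#\{v:E_v\subseteq F\}$. So
$$\sum_Fr(F)\beta_F=|E|\,t_{02}-\sum_v(t_{02}-\delta_v)=(r-1)t_{02}+\sum_v\delta_v .\qquad∎$$

*Proof of Theorem C(1).* If $G$ has a loop, then so does one of the two contractions, and both sides vanish. Otherwise put $G_1=G/V_2$ and $G_2=G/V_1$. Both have connected cycle matroids, and the ranks of the dual matroids satisfy $r=r_1+r_2-2$. Write $\beta_i=\beta(G_i)$.

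The values of a nowhere-zero flow on the cut are three nonzero vectors with sum zero. There are $(xy-1)(xy-2)$ such triples, and they form a single orbit of $GL(\mathbb X\oplus\mathbb Y)$. So every triple has the same number of nowhere-zero extensions over $V_2$, namely
$$\Omega=\frac{\mathsf F_{G_2}(xy)}{(xy-1)(xy-2)} .$$
This gives the known factorization $\mathsf F_G(xy)=\mathsf F_{G_1}(xy)\,\Omega$ of [14]. Expanding it,
$$\beta(G)=\beta_1\beta_2,\qquad t_{02}(G)=\beta_2t_{02}(G_1)+\beta_1t_{02}(G_2)-\beta_1\beta_2 .$$

The same count gives $\Delta_v(G)=\Delta_v(G_1)\,\Omega$ for $v\in V_1$. At $x=y=1$ we have $\Omega=(-1)^{r_2}\beta_2$. Since $\Delta_v(G_1)$ is divisible by $(x-1)(y-1)$,
$$\delta_v(G)=\beta_2\,\delta_v(G_1)\qquad(v\in V_1), \tag{15}$$
and symmetrically for $v\in V_2$.

The graph with two vertices and three parallel edges has $\Delta_v=(x-1)(xy-x)$, so $\delta_v=1$. Taking $V_1=\{v\}$ in (15) therefore shows, for any graph as in Lemma 6.2, that
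$$\delta_v=\beta\quad\text{whenever }\deg v=3. \tag{16}$$

Apply (16) to the contracted vertices of $G_1$ and $G_2$. With (15) this gives
$$\sum_v\delta_v(G)=\beta_2\sum_v\delta_v(G_1)+\beta_1\sum_v\delta_v(G_2)-2\beta_1\beta_2 .$$
Lemma 6.2 now yields $g_G''(0)=\beta_2\,g_{G_1}''(0)+\beta_1\,g_{G_2}''(0)$. Together with $\beta(G)=\beta_1\beta_2$, this is the claim. ∎

*Proof of Theorem C(3).* If $G$ has a bridge, both sides vanish. A connected bridgeless cubic graph has a connected cycle matroid. Lemma 6.2 and (16) then give $\frac12g_G''(0)=n\,t_{01}-2t_{02}$. ∎

*Proof of Theorem C(2).* Consider four nonzero vectors over $\mathbb F_2$ with sum zero. Either they are all equal, or they form two equal pairs, or any three of them are independent. So the $GL$-orbit of such a quadruple is determined by its pattern of equalities. Each of these patterns is fixed by every double transposition.

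Hence the number of nowhere-zero extensions of the quadruple over either side is unchanged by a double transposition. It follows that the twist preserves $\mathsf F_G$, as was already shown in [1, Lemma 4.11]. It also preserves every $\Delta_v$: apply the invariance to the side that does not contain $v$.

If $\beta(G)\ne0$, both graphs have connected cycle matroids, and Lemma 6.2 finishes the proof.

Suppose $\beta(G)=0$. The twist preserves the presence of a loop. It also preserves the presence of a bridge, which is equivalent to $\mathsf F_G=0$. In these cases both $g$-polynomials vanish. Otherwise both graphs have at least two blocks. Multiplicativity over blocks then gives $g\equiv t_{02}\,t^2\pmod{t^3}$ for each of them, and $t_{02}$ is determined by the flow polynomial. ∎
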